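\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\smallskip}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}

\title{Polynomial degree bounds for the theorems of Stafford}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A left ideal of the Weyl algebra $A_n$ generated by any number of operators of
degree at most $d$ is generated by two operators of degree
$O(n^8d\log^2(2nd))$. The same bound holds for the cofactors that express each
set of generators through the other. We also prove polynomial bounds for cyclic
generators of torsion modules and for bases of stably free modules of rank at
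least two. The proofs use no Gr\"obner bases and lead to single exponential
algorithms.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $0$ and let
$A=A_n(k)=k\langle x_1,\dots,x_n,\p_1,\dots,\p_n\rangle$, $n\ge1$, be the Weyl
algebra. By the degree of an operator we mean its total degree in the $x$'s and
$\p$'s.

Stafford \cite{stafford} proved that every left ideal of $A$ has two generators,
that every holonomic module has one, and that every projective module of rank at
least two is free. He also conjectured that for every $P\ne0$ there is an
identity
\begin{equation}\label{eConj}
1=RP+SPF,\qquad F,R,S\in A,
\end{equation}
which makes all finitely generated torsion modules cyclic. This conjecture was
recently proved by Albert, Moser and Philipp \cite{amp}.

Algorithms for Stafford's theorems were given by Hillebrand and Schmale
\cite{schmale}, Leykin \cite{leykin}, and Quadrat and Robertz \cite{qr1,qr2}.
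They rely on Gr\"obner bases, whose degrees can be doubly exponential in $n$,
and Leykin reports that expression swell confines his program to small examples.
Is the swell inherent in the problem? The question concerns the new generators
and also the \emph{cofactors}, the operators that express the old generators
through the new ones. The cofactors certify the answer, and they are needed to
transport a system of equations to its new form.

We show that the swell is not inherent. Suppose that the input has degree at
most $d$. Then {\bf every left ideal has two generators which, together with
their cofactors, have degree $O(n^8d\log^2(2nd))$} (Theorem \ref{tIdeal}). The
number of given generators does not enter this bound, and one of the two new
generators can be prescribed.

\smallskip
Likewise, {\bf every torsion module on $p$ generators has a cyclic generator
which, together with its cofactors, has degree $O(n^3p^2d\log^2(2npd))$}
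(Theorem \ref{tTorsion}). In (\ref{eConj}) all three unknowns can be taken of
degree $O(n^2d\log^2(2nd))$. Finally, {\bf stably free modules of rank at least
two have bases of polynomial degree} (Theorem \ref{tFree}).

\smallskip
Generators and cofactors can be computed by linear algebra in single exponential
time. If a small probability of error is allowed, the generators alone can be
written down as formulas in polynomial time (Proposition \ref{pAlg}).

To our knowledge, the best earlier bound for the cofactors is $d^{2^{O(n)}}$,
which comes from the general bounds for ideal membership \cite{al,cg}. For a
badly chosen pair of generators, doubly exponential cofactors are unavoidable
(Section \ref{sIdeal}). Our proofs do not use the theorems of \cite{stafford} or
\cite{amp}. We compare them with the earlier ones in the last section.

\section{Notation Table}

Modules are left modules and elements of $A^p$ are rows. For subspaces $U$ and
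$V$, the symbol $UV$ denotes the $k$-span of all products. The constants implied
by $O(\cdot)$ are absolute.
\begin{eqnarray*}
B_j &\hbox{is}& \hbox{the space of operators of degree at most $j$},\\
\dim B_j &=& \textstyle\binom{j+2n}{2n}\le (j+1)^{2n},\\
B_j^p &\hbox{is}& \hbox{the space of rows of length $p$ with entries in $B_j$},\\
\e_i &\hbox{is}& \hbox{the $i$-th basis vector of a free module},\\
\sigma(P) &\hbox{is}& \hbox{the form of top degree of $P$, in }k[x,\xi]=\hbox{gr}\,A,\\
\ell &\hbox{is}& \hbox{a linear form, i.e.\ a $k$-combination of the $x_i$ and $\p_i$},\\
z &\hbox{is}& \hbox{a frame, i.e.\ $n$ independent commuting linear forms},\\
k[z]_j &=& k[z]\cap B_j,\\
C &=& k\langle x_1,\dots,x_n,\p_2,\dots,\p_n\rangle,\qquad C_j=C\cap B_j.
\end{eqnarray*}
Throughout, $d,m,p,N$ are positive integers.

\section{Preliminaries}

Recall that $A$ is an Ore domain and that degrees add under multiplication
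\cite{bjork}. A square matrix over $A$ is \emph{nonsingular} if its rows are left
linearly independent. A linear symplectic substitution is an automorphism of $A$
that preserves every $B_j$. Such a substitution can take any nonzero linear form
to $x_1$, and any frame to $(x_1,\dots,x_n)$.

\subsection{Most linear forms make an operator monic}

Let $P\neq0$ have degree $\nu$. The $\nu$-fold commutator of $P$ with
$\ell=\sum(\lambda_ix_i-\mu_i\p_i)$ is a scalar:
\begin{equation}\label{eMonic}
\sum_{r=0}^{\nu}\binom{\nu}{r}(-\ell)^{\nu-r}P\ell^{\,r}
=\nu!\,\sigma(P)(\mu,\lambda).
\end{equation}
We call $P$ \emph{$\ell$-monic} if this scalar is not zero. This holds for all
$\ell$ outside a hypersurface of degree at most $\nu$. In particular,
\begin{equation}\label{eSimple}
1\in B_\nu PB_\nu .
\end{equation}

Write $x=x_1$ and $\p=\p_1$ for the moment. Every $b\in A$ is uniquely a sum
$\sum c_a\p^a$ with $c_a\in C$, and the largest $a$ that occurs is the
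\emph{$\p$-order} of $b$. Since $x$ is central in $C$, for $b$ of $\p$-order at
most $\nu$ we have
\begin{equation}\label{eTop}
\sum_{r=0}^{\nu}\binom{\nu}{r}(-x)^{\nu-r}\,b\,x^r=\nu!\,c_\nu .
\end{equation}
Up to a scalar factor, an $x$-monic operator $P$ of degree $\nu\le N$ equals
$\p^\nu$ plus terms of lower $\p$-order. Division by such an operator does not
raise the degree, so
\begin{equation}\label{eDiv}
B_j\subset\sum_{r<N}\p^rC_j+B_jP .
\end{equation}

\subsection{Common multiples are small}

The following count is standard; compare \cite{cg}.

\begin{lemma}\label{lOre}
Let $G$ be a nonsingular $p\times p$ matrix with entries in $B_d$, let
$u\in B_d^p$, and put $N=3npd$. There is a nonzero $P\in B_N$ with
$Pu\in B_N^pG$.
\end{lemma}
\begin{proof}
We have
$$
\frac{\dim B_{N+d}}{\dim B_N}\le\Bigl(1+\frac dN\Bigr)^{2n}
\le\exp\Bigl(\frac2{3p}\Bigr)<2^{1/p}\le1+\frac1p .
$$
So the map $B_N\oplus B_N^p\to B_{N+d}^p$, $(P,Q)\mapsto Pu-QG$, has a nonzero
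element in its kernel. For this element $P\ne0$, because $G$ is nonsingular.
\end{proof}

\subsection{Elements of maximal rank}

The next lemma is a form of a familiar property of linear spaces of matrices
\cite{flanders}. It turns one relation satisfied by a general element of a linear
family into a relation for every member of the family.

\begin{lemma}\label{lRank}
Let $U\subset A$ and $Y\subset A^m$ be finite-dimensional subspaces. Suppose that
$w,w'\in A^m$ satisfy
$$
\dim\bigl(U(w+\tau w')+Y\bigr)\le\dim(Uw+Y)\quad\hbox{for all }\tau\in k.
$$
If $b\in U$ and $bw\in Y$, then $bw'\in Uw+Y$.
\end{lemma}
\begin{proof}
Choose $b_1,\dots,b_\rho\in U$ such that the $b_iw$ form a basis of $(Uw+Y)/Y$.
Suppose that $bw'\notin Uw+Y$. Then the $\rho+1$ vectors $b_i(w+\tau w')$ and
$bw'$ are independent modulo $Y$ for $\tau=0$, hence also for some $\tau\ne0$.
Since $b(w+\tau w')\equiv\tau bw'$ modulo $Y$, all of them lie in
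$U(w+\tau w')+Y$. This contradicts the hypothesis.
\end{proof}

\section{Torsion modules have small cyclic generators}\label{sTorsion}

\begin{theorem}\label{tTorsion}
Let $E$ be a $q\times p$ matrix with entries in $B_d$ such that $M=A^p/A^qE$ is a
torsion module, for instance a holonomic one. For some
$$D=O\bigl(n^3p^2d\log^2(2npd)\bigr)$$
there are $v\in B_D^p$ and $R_1,\dots,R_p\in B_D$ such that
$$\e_i-R_iv\in B_D^qE\qquad(i=1,\dots,p).$$
In particular the class of $v$ generates $M$.
\end{theorem}

\subsection{The halving lemma}

All our results rest on the following lemma. Given $m$ and $N$, put
\begin{equation}\label{eParam}
s=30n\lceil\log_2(2nmN)\rceil,\qquad e=3mNs,\qquad D_0=4es .
\end{equation}
The choice of $s$ ensures that
\begin{equation}\label{eCount}
m\dim B_{2es}<2^s .
\end{equation}
Indeed, let $L=\lceil\log_2(2nmN)\rceil$. Both $nmN$ and $L$ are at most
$2^{L-1}$. Hence
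$$2es+1\le7mNs^2\le6300\cdot2^{4L-4}<2^{13L},$$
and the left side of (\ref{eCount}) is less than $2^{L+26nL}<2^s$.

\begin{lemma}\label{lHalf}
Let $\ell\ne0$, and let $P_0,\dots,P_m\in B_N$ be nonzero and $\ell$-monic. There
are polynomials $y_1,\dots,y_m\in k[\ell]$ of degree at most $e$ such that the
row $w=(P_0y_1,\dots,P_0y_m)$ satisfies
$$
\e_1,\dots,\e_m\in B_{D_0}w+\sum_{i=1}^mB_{D_0}P_i\e_i .
$$
\end{lemma}
\begin{proof}
We may assume that $\ell=x=x_1$. Write $\p=\p_1$, and scale each $P_i$ so that
the coefficient of $\p^{\deg P_i}$ is $1$. For $a,J\ge0$ put
\begin{eqnarray*}
U(a,J)&=&\{b\in B_J:\ b\hbox{ has $\p$-order at most }a\},\\
Y(J)&=&\textstyle\sum_{i=1}^m B_JP_i\e_i,\\
Z(a,J)&=&U(a,J)w+Y(J).
\end{eqnarray*}
These spaces increase with $a$ and $J$, and
\begin{equation}\label{eShift}
xZ(a,J)\subset Z(a,J+1),\qquad \p Z(a,J)\subset Z(a+1,J+1).
\end{equation}

Call $y=(y_1,\dots,y_m)$ \emph{stationary} if none of the numbers $\dim Z(a,J)$,
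for $a\le e$ and $J\le D_0$, can be increased by changing a single coefficient of
one $y_i$. These numbers are ranks of matrices whose entries are affine linear in
the coefficients of $y$. They are therefore all maximal on a nonempty Zariski
open set, and stationary points exist. We prove the assertion for any stationary
$y$.

For $h=0,\dots,s$ put
$$
a_h=3mNh,\qquad J_h=2e(s+h),\qquad j_h=2e(s-h),
$$
and let $\mu_h$ be the dimension of the image of $B_{j_h}^m$ in
$A^m/Z(a_h,J_h)$.

\smallskip
{\bf Claim.} {\em For $0\le h<s$ we have $\mu_{h+1}\le\mu_h/2$.}
\smallskip

Write $J=J_h$ and $j=j_{h+1}$. Let $a$ range over the $2mN$ integers with
$a_h<a\le a_h+2mN$. For each of them
\begin{equation}\label{eRoom}
a+N\le a_{h+1}\le e .
\end{equation}
The entries of $w$ have degree at most $N+e$. So (\ref{eRoom}) and the relations
$j+2e=j_h\le J$ give
$$
C_j\p^aw\subset B_{j_h}^m\cap Z(a,J).
$$
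Consider the subspace
$$
\Lambda_a=\{c\in C_j:\ c\,\p^aw\in Z(a-1,J)\}.
$$
When $Z(a-1,J)$ is replaced by $Z(a,J)$, the image of $B_{j_h}^m$ in the quotient
loses at least $\dim C_j/\Lambda_a$ dimensions. The total loss over our range of
$a$ is at most $\mu_h$. We can therefore fix $a$ in this range with
\begin{equation}\label{ePigeon}
\dim C_j/\Lambda_a\le\frac{\mu_h}{2mN}.
\end{equation}

Let $c\in\Lambda_a$. By definition there is $b\in U(a,J)$ such that $bw\in Y(J)$
and the coefficient of $\p^a$ in $b$ is $c$. Adding $\tau x^r$ to $y_i$ adds
$\tau P_0x^r\e_i$ to $w$. Since $y$ is stationary, Lemma \ref{lRank} gives
$$
bP_0x^r\e_i\in Z(a,J)\qquad(0\le r\le e,\ 1\le i\le m).
$$
The operator $bP_0$ has $\p$-order at most $\nu=a+\deg P_0$, and its coefficient
at $\p^\nu$ is $c$. By (\ref{eRoom}) we have $\nu\le e$. Applying (\ref{eTop}) to
$bP_0$ and using (\ref{eShift}), we get $c\e_i\in Z(a,J+e)$. Another use of
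(\ref{eShift}) and (\ref{eRoom}) shows that
$$
\p^r\Lambda_a\e_i\subset Z(a_{h+1},J_{h+1})\qquad(0\le r<N,\ 1\le i\le m).
$$

By (\ref{eDiv}), the image of $B_j^m$ in $A^m/Z(a_{h+1},J_{h+1})$ is the sum of
the images of the $mN$ spaces $\p^rC_j\e_i$ with $r<N$. We have just seen that
each of these images has dimension at most $\dim C_j/\Lambda_a$. The claim now
follows from (\ref{ePigeon}).

\smallskip
The claim and (\ref{eCount}) give $\mu_s<1$, so $\mu_s=0$. Since $j_s=0$ and
$J_s=D_0$, this says that every $\e_i$ lies in $Z(e,D_0)$.
\end{proof}

Taking $m=1$ and $P_0=P_1=P$, we obtain an effective form of Stafford's
conjecture.

\begin{corollary}\label{cConj}
For every nonzero $P\in B_d$ there are $F,R,S$ of degree $O(n^2d\log^2(2nd))$
with $1=RP+SPF$.
\end{corollary}

\subsection{Merging generators}

\begin{proposition}\label{pMerge}
Let $G$ be a nonsingular $p\times p$ matrix with entries in $B_d$, and let
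$u_0,\dots,u_m\in B_d^p$. For some
$$D=O\bigl(n^3mpd\log^2(2nmpd)\bigr)$$
there are a linear form $\ell$ and polynomials $y_1,\dots,y_m\in k[\ell]$ of
degree at most $D$ such that $v=u_0+y_1u_1+\dots+y_mu_m$ satisfies
$$u_0,\dots,u_m\in B_Dv+B_D^pG.$$
\end{proposition}
\begin{proof}
Put $N=3npd$ and define $e$ and $D_0$ by (\ref{eParam}). Lemma \ref{lOre} gives
nonzero $P_i\in B_N$ with $P_iu_i\in B_N^pG$ for $i=0,\dots,m$. Choose $\ell\ne0$
such that all $P_i$ are $\ell$-monic, and take the $y_i$ from Lemma \ref{lHalf}.
The homomorphism $A^m\to A^p$, $\e_i\mapsto u_i$, sends $w$ to $P_0v-P_0u_0$.
Hence
$$u_i\in B_{D_0+N}v+B_{D_0+N}^pG\qquad(i=1,\dots,m).$$
Since $u_0=v-\sum y_iu_i$, we can take $D=D_0+N+e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tTorsion}]
If $p=1$, take $v=R_1=1$. In general $E$ has rank $p$ over the skew field of
fractions of $A$, because $M$ is torsion. So some $p$ of its rows form a
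nonsingular matrix $G$. Apply Proposition \ref{pMerge} to $G$ and the rows
$\e_1,\dots,\e_p$.
\end{proof}

\noindent{\bf Example.} The dependence on $p$ cannot be removed. The module
$M=(A/A\p_1^d)^p$ is free of rank $pd$ over $C$. If $v\in B_j^p$, then
$\p_1^{j+d}$ kills the class of $v$, so this class generates a submodule of rank
at most $j+d$ over $C$. Hence every cyclic generator of $M$ has degree at least
$(p-1)d$.

\subsection{The algorithm}

\begin{proposition}\label{pAlg}
Keep the notation of Proposition \ref{pMerge}.

{\rm(a)} The form $\ell$, the polynomials $y_i$ and the cofactors can be computed
deterministically with $(2nmpd)^{O(n)}$ arithmetic operations in $k$.

{\rm(b)} Choose the coefficients of $\ell$, and those of $y_1,\dots,y_m$ as
polynomials of degree at most $e$ in $\ell$, independently and uniformly from
$\{1,\dots,H\}$. For a suitable $H=(2nmpd)^{O(n)}$, the conclusion of Proposition
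\ref{pMerge} holds with probability at least $99/100$.
\end{proposition}
\begin{proof}
The $P_i$ are found by solving the linear systems of Lemma \ref{lOre}. By
(\ref{eMonic}), the unsuitable $\ell$ lie on a hypersurface of degree at most
$(m+1)N+1$, so a suitable one is found by searching a grid.

Fix $\ell$ and put
$$T=(e+1)(D_0+1)\,m\dim B_{2D_0}=(2nmpd)^{O(n)}.$$
All the spaces $Z(a,J)$ in the definition of a stationary point lie in
$B_{2D_0}^m$, so the sum of their dimensions is at most $T$. A product of minors
shows that these dimensions are all maximal outside a hypersurface of degree at
most $T$ in the space of all $y$. A nonzero polynomial of degree $\rho$ vanishes
on at most a fraction $\rho/H$ of a grid with side $H$. This proves (b).

For (a), start from $y=0$. In the same way, on any line the dimensions are all
maximal outside at most $T$ points. So if $y$ is not stationary, we can increase
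their sum by giving one coefficient one of the values $0,\dots,T$. After at most
$T$ such changes we reach a stationary point. The cofactors are then found from
one more linear system.
\end{proof}

\begin{remark}\label{rAlg}
The random choice in {\rm(b)} depends only on $n,m,p,d$. The formula
$u_0+\sum y_iu_i$, with the powers of $\ell$ left unexpanded, is therefore
produced in time polynomial in these parameters. For $p=1$ it is a second
generator of the ideal generated by $G,u_0,\dots,u_m$.

For the deterministic version of Theorem \ref{tTorsion} we also have to select
$G$ among the rows of $E$. This too is linear algebra. If a row depends on $i$
independent rows, apply Lemma \ref{lOre} in $i$ columns on which those rows are
nonsingular. The resulting relation has degree at most $3nid$, and it holds in
all columns.
\end{remark}

\section{Ideals have two small generators}\label{sIdeal}

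\begin{theorem}\label{tIdeal}
Let $V$ be a subspace of $B_d$ and let $0\ne f\in V$. For some
$$D=O\bigl(n^8d\log^2(2nd)\bigr)$$
there is $g\in B_DV$ such that $V\subset B_Df+B_Dg$. In particular $AV=Af+Ag$.
\end{theorem}

Proposition \ref{pMerge} with $p=1$ gives such a statement with
$D=O(n^3md\log^2(2nmd))$, where $m=\dim V$. But $m$ can be exponential in $n$.
So we first pass from $V$ to $n+2$ generators.

\subsection{Lemmas for frames}

\begin{lemma}\label{lFrame}
Let $V$ be a subspace of $B_d$, let $0\ne f\in B_d$, and let $z$ be a frame.
There are $g\in B_{3nd}V$ and a nonzero $c\in k[z]$ of degree at most $12n^2d$
such that
$$cV\subset B_{18n^2d}\,f+B_{18n^2d}\,g .$$
\end{lemma}
\begin{proof}
We may assume that $z=(x_1,\dots,x_n)$. Let $U$ be the span of the monomials
$x^\alpha\p^\beta$ with $|\alpha|\le12n^2d$ and $|\beta|\le3nd$. Choose
$g\in k[z]_{3nd}V$ so that $\dim(Ug+Uf)$ is maximal.

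The space $Ug+Uf$ lies in the span of the monomials with
$|\alpha|\le12n^2d+4nd$ and $|\beta|\le3nd+d$. This span has dimension at most
$$\Bigl(1+\frac1{3n}\Bigr)^{2n}\dim U<2\dim U.$$
So there is a nonzero $b\in U$ with $bg\in Uf$. By Lemma \ref{lRank},
$$bx^\beta V\subset Ug+Uf\qquad\hbox{whenever }|\beta|\le3nd.$$
Write $b=\sum c_\gamma(x)\p^\gamma$. Choose $\gamma$ with $c_\gamma\ne0$ and
$|\gamma|$ maximal, and put $c=c_\gamma$. Taking commutators with the $x_i$ gives
$$
\gamma!\,c=\sum_{\beta\le\gamma}\binom\gamma\beta(-x)^{\gamma-\beta}\,b\,x^\beta .
$$
Since $|\gamma|\le3nd$ and $U\subset B_{15n^2d}$, the lemma follows.
\end{proof}

This lemma alone proves two-generation for operators with rational coefficients,
since $c$ is invertible in $k(x_1,\dots,x_n)\langle\p_1,\dots,\p_n\rangle$. To
deal with $A$ we use it for several frames. Through their symbols, we regard the
members of a frame $z$ as linear functions on $\bar k^{2n}$, where $\bar k$ is an
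algebraic closure of $k$.

\begin{lemma}\label{lGeneral}
Let $X\subset\bar k^{2n}$ be a closed cone of dimension at most $n$. There is a
frame $z$, defined over $k$, whose members have no common zero on $X$ other than
the origin.
\end{lemma}
\begin{proof}
For a symmetric matrix $\Theta$ the forms $z_i=x_i+\sum_j\Theta_{ij}\p_j$ are a
frame. Its zero set is given by $x=-\Theta\xi$. A nonzero point $(x,\xi)$ with
$\xi=0$ lies in none of these sets. A point with $\xi\neq0$ imposes $n$
independent linear conditions on $\Theta$. The projectivization of $X$ has
dimension at most $n-1$, so the unsuitable $\Theta$ lie in a proper closed
subset. As $k$ is infinite, there is a suitable $\Theta$ over $k$.
\end{proof}

\subsection{Reduction to $n+2$ generators}

\begin{proposition}\label{pFew}
Let $V$ and $f$ be as in Theorem \ref{tIdeal}, and put $d'=13n^3d$. There are
$g_1,\dots,g_{n+1}\in B_{4nd'}V$, of degree at most $4nd'$, such that
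$$
V\subset B_{66n^2d'}\,f+\sum_{i=1}^{n+1}B_{66n^2d'}\,g_i .
$$
\end{proposition}
\begin{proof}
Put $\de=12n^2d$. We first construct $g_1,\dots,g_n\in B_{3nd}V$ and operators
$c_1,\dots,c_n$ of degree exactly $\de$ such that
\begin{equation}\label{eCi}
c_iV\subset B_{30n^2d}\,f+B_{30n^2d}\,g_i ,
\end{equation}
and such that the cone
$X_i=\{\sigma(c_1)=\dots=\sigma(c_i)=0\}\subset\bar k^{2n}$ has pure dimension
$2n-i$.

Start with $X_0=\bar k^{2n}$, and suppose that $X_{i-1}$ has been constructed,
where $i\le n$. In each of its components choose a closed cone of dimension $n$.
Apply Lemma \ref{lGeneral} to the union of these cones. The resulting frame $z$
defines a map to $\bar k^n$ that is finite, and hence surjective, on each of
them. So no nonzero polynomial in $z$ vanishes on a component of $X_{i-1}$. Take
$g_i$ and $c$ from Lemma \ref{lFrame} for this frame, and put
$c_i=z_1^{\de-\deg c}c$. Then (\ref{eCi}) holds. The form $\sigma(c_i)$ is a
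nonzero polynomial in $z$, so $X_i$ has pure dimension $2n-i$.

Now let $z$ be the frame given by Lemma \ref{lGeneral} for $X_n$. The forms
$\sigma(c_1),\dots,\sigma(c_n),z_1,\dots,z_n$ have no nontrivial common zero.
They are thus a regular sequence in $k[x,\xi]$, and the ideal they generate
contains all forms of degree greater than $n(\de-1)$. Put $\nu=n\de$. For $j>\nu$
we get
$$
B_j\subset B_{j-1}+\sum_{i=1}^nz_iB_{j-1}+\sum_{i=1}^nB_{j-\de}\,c_i .
$$
By induction on $j$,
\begin{equation}\label{eNoether}
B_j\subset k[z]_jB_\nu+\sum_{i=1}^nB_jc_i\qquad\hbox{for all }j .
\end{equation}

Apply Lemma \ref{lFrame} once more, to the frame $z$ and the space
$B_\nu V\subset B_{d'}$. We obtain $g_{n+1}\in B_{3nd'+\nu}V$, of degree at most
$4nd'$, and a nonzero $c\in k[z]$ of degree $\kappa\le12n^2d'$, such that
\begin{equation}\label{eLast}
cB_\nu V\subset B_{18n^2d'}\,f+B_{18n^2d'}\,g_{n+1}.
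\end{equation}
Since $c$ commutes with $k[z]$, relations (\ref{eSimple}) and (\ref{eNoether})
give
$$
V\subset B_\kappa\,c\,B_\kappa V
\subset B_{2\kappa}\,(cB_\nu V)+\sum_{i=1}^nB_{3\kappa}\,(c_iV).
$$
Substitute (\ref{eLast}) and (\ref{eCi}) here. All coefficients have degree at
most $3\kappa+30n^2d'\le66n^2d'$.
\end{proof}

\subsection{Two generators}

\begin{proof}[Proof of Theorem \ref{tIdeal}]
Take $g_1,\dots,g_{n+1}$ from Proposition \ref{pFew}. They have degree $O(n^4d)$.
Apply Proposition \ref{pMerge} to them, with $p=1$, $G=f$ and $m=n$. We obtain
$$g=g_1+y_1g_2+\dots+y_ng_{n+1}$$
such that every $g_i$ is a combination of $f$ and $g$. The $y_i$ and the
coefficients of these combinations have degree $O(n^8d\log^2(2nd))$. The passages
between $V$ and the $g_i$ add only $O(n^5d)$ to the degrees.
\end{proof}

Together, Theorems \ref{tTorsion} and \ref{tIdeal} turn any system with a torsion
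module into two equations of polynomial degree for one unknown.

\begin{corollary}\label{cTwo}
In Theorem \ref{tTorsion} we have $M\cong A/(AP+AQ)$, with $v$ corresponding to
$1$, for some $P$ and $Q$ of degree $O(n^{11}p^2d\log^4(2npd))$.
\end{corollary}
\begin{proof}
Define $\psi:A^p\to A$ by $\psi(\e_i)=R_i$. Then $\psi(u)v\equiv u$ modulo
$A^qE$ for every $u\in A^p$. So the class of $v$ is killed by $1-\psi(v)$ and by
the images under $\psi$ of the rows of $E$. These operators generate its
annihilator, because $a=a(1-\psi(v))+\psi(av)$ for every $a\in A$. They have
degree at most $2D+d$, and they are not all zero since $M$ is torsion. Apply
Theorem \ref{tIdeal} to their span.
\end{proof}

\noindent{\bf Example.} The choice of $g$ matters, even among operators of small
degree. Mayr and Meyer \cite{mm} constructed polynomials
$f_0,f_1,\dots,f_m\in k[x_1,\dots,x_n]$ of bounded degree, with $m=O(n)$, such
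that $f_0\in(f_1,\dots,f_m)$ but every representation $f_0=\sum h_if_i$ has a
cofactor of degree $2^{2^{\Omega(n)}}$. Add a variable $t$ and put
$Q=\sum_{i=1}^mt^if_i$.

The left ideal of $A_{n+1}$ generated by $\p_t$ and $Q$ contains all
$t$-derivatives of $Q$. It therefore equals the left ideal generated by
$\p_t,f_0,\dots,f_m$. Suppose that $f_0=R\p_t+SQ$. Write $\p_1,\dots,\p_n$ on the
left in $R$ and $S$, and discard the terms that contain them; the identity
remains true. Apply it to the function $1$ and set $t=0$. This gives
$f_0=\sum h_if_i$ with $\deg h_i\le\deg S$. Thus the pair $\p_t,Q$ has only
doubly exponential cofactors. Theorem \ref{tIdeal} replaces $Q$ by an operator
for which the cofactors have polynomial degree.

\section{Stably free modules have small bases}

Every finitely generated stably free module is isomorphic to the kernel of a map
$A^q\to A^p$, $u\mapsto uE$, where $E$ has a left inverse. Its rank is $q-p$.

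\begin{theorem}\label{tFree}
Let $q\ge p+2$. Let $E$ and $E'$ be matrices of sizes $q\times p$ and $p\times q$,
with entries in $B_d$, such that $E'E=I_p$. There is $W\in GL_q(A)$ with
$$WE=\binom{I_p}{0}$$
such that the entries of $W$ and $W^{-1}$ have degree $O(n^6q^5d\log^4(2nqd))$.
The last $q-p$ rows of $W$ form a basis of $\{u\in A^q:uE=0\}$.
\end{theorem}

The usual proof of freeness removes one column at a time. Each step would
multiply the degrees by a polynomial factor. To avoid this, we return after each
step to a matrix of small degree that is chosen in advance.

A \emph{move of degree $D$} splits the rows of a matrix into two groups, and adds
to each row of the first group a combination of the rows of the second with
coefficients in $B_D$. Its inverse is again a move of degree $D$. We say that a
set of rows \emph{spans $A^i$ in degree $D$} if $\e_1,\dots,\e_i$ are
combinations of these rows with coefficients in $B_D$.

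\begin{lemma}\label{lExchange}
Let $G$ be a nonsingular $i\times i$ matrix, let $r\ge2$, and let
$u_1,\dots,u_r,v\in A^i$. Suppose that all entries have degree at most $d_1$,
where $d_1\ge1$, and that both $(G,u_1,\dots,u_r)$ and $(G,v)$ span $A^i$ in
degree $d_1$. Then three moves of degree $O(n^3rid_1\log^2(2nrid_1))$ take
$(G,u_1,\dots,u_r)$ to $(G,0,v,0,\dots,0)$.
\end{lemma}
\begin{proof}
Let $D$ be the bound of Proposition \ref{pMerge} for $G$ and $u_1,\dots,u_r$. The
first move replaces $u_1$ by the row $u$ that this proposition provides. Then
$(G,u)$ spans $A^i$ in degree $D+d_1$. The second move uses $G$ and $u$ to change
$u_2$ into $v$ and $u_3,\dots,u_r$ into $0$. The third uses $G$ and $v$ to change
$u$ into $0$. All three have degree at most $D+2d_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tFree}]
Put $r=q-p$, and identify $A^i$ with the span of $\e_1,\dots,\e_i$ in $A^p$. The
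rows of $E$ span $A^p$ in degree $d$. In particular the first $i$ columns of $E$
have rank $i$ for every $i$. So we can order the rows in such a way that the
upper left $i\times i$ block $G_i$ is nonsingular for $i=1,\dots,p$.

Apply Theorem \ref{tTorsion} to each $G_i$. For some $d_1\ge d$ with
$d_1=O(n^3q^2d\log^2(2nqd))$, we get rows $v_i\in B_{d_1}^i$ such that
$(G_i,v_i)$ spans $A^i$ in degree $d_1$. Let $E_i$ be the $q\times p$ matrix
whose rows, in some order, are
$$
\hbox{the rows of }G_i,\qquad v_i,\qquad r-1\hbox{ zero rows},\qquad
\e_{i+1},\dots,\e_p .
$$
Lemma \ref{lExchange} takes $E$ to $E_p$.

Starting from $E_i$, one move of degree $d_1$ turns a zero row into $\e_i$. A
second such move clears the $i$-th entries of $v_i$ and of the rows of $G_i$. If
$i=1$, the matrix now consists of $\e_1,\dots,\e_p$ and zero rows, and we are
done. If $i>1$, the rows other than $\e_i,\dots,\e_p$ are those of $G_{i-1}$ and
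$r$ further rows in $B_{d_1}^{i-1}$. They span $A^{i-1}$ in degree $d_1$, since
they include the projections of the rows of $(G_i,v_i)$. So Lemma
\ref{lExchange} takes the matrix to $E_{i-1}$.

Altogether we use $5p$ moves, each of degree $O(n^6q^4d\log^4(2nqd))$, and some
permutations of rows. Their product is $W$. The degrees of $W$ and $W^{-1}$ are
at most the sum of the degrees of the moves. Finally, $uE=0$ holds exactly when
the first $p$ entries of $uW^{-1}$ vanish.
\end{proof}

\section{Conclusion}

Stafford's proof, and its effective versions in \cite{schmale,leykin},
eliminate the variables one at a time, and each stage takes the output of the
previous one as its input. In Lemma \ref{lHalf} the generator is chosen once.
Each round halves a dimension at an additive cost in degree. That dimension is
single exponential at the start, so polynomially many rounds suffice.

The closest earlier work is that of Albert, Moser and Philipp \cite{amp}. They
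also make $P$ monic by a linear symplectic substitution, and they show that
$F=\ell^{\deg P}$ works in (\ref{eConj}). This multiplier is explicit and smaller
than ours. They obtain $R$ and $S$ from the vanishing of a characteristic
variety, by way of Gabber's theorem, and we know of no polynomial bound for the
cofactors that go with their $F$. What is new here is the polynomial bound on
the cofactors, the independence of the number of generators in Theorem
\ref{tIdeal}, and the resulting bounds for presentations and bases.

Several ingredients have precedents. Vectors with general polynomial
coefficients are a classical source of cyclic vectors for ordinary differential
equations; see \cite{ck}. Extracting a leading coefficient by commutators goes
back to \cite{stafford}. Increasing a rank greedily is the method used in
\cite{cik} to find generators of finite-dimensional modules. The passage from
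generation theorems to bases by row operations is the stable range argument,
made algorithmic for $A_n$ in \cite{qr1}.

Up to logarithmic factors, our bounds are linear in $d$, which is the best
possible. We have not tried to optimize the powers of $n$, and we have not
implemented the algorithms. It remains open whether the bound in Theorem
\ref{tIdeal} can be made independent of $n$.

\end{document}
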